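\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tri}{\triangle}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\mo}{\mathfrak{m}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
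\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\begin{document}

\title{Local systems on Platonic Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over every algebraically closed field, which irreducible local systems on the four Platonic Lagrangians have non-zero self-Floer cohomology. The answer includes an example in characteristic $0$ and exceptional examples in characteristics $11$, $17$ and $29$. It follows from a closed formula for the index $4$ differential, which we prove by averaging over the boundary constraints of the discs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $C$ be the set of vertices of an equatorial equilateral triangle $\tri$, or of a regular tetrahedron $T$, octahedron $O$ or icosahedron $I$, viewed as a point in a symmetric power of $\C\P^1$. The closure $X_C$ of its $\mathrm{SL}(2,\C)$-orbit is a smooth Fano threefold: $\C\P^3$, the quadric, $V_5$ or the Mukai--Umemura threefold $V_{22}$ respectively. Its $\SU(2)$-orbit $L_C\cong\SU(2)/\Gamma_C$ is a monotone Lagrangian. Evans and Lekili \cite{EL1} computed the Floer cohomology of $L_\tri$, and Smith \cite{Sm1} treated the whole family. Smith's main theorems say that over a field $HF^*(L_C,L_C)$ is non-zero exactly in characteristic $5$, $2$, $2$, $2$ respectively, and identify the integral Floer cohomology, which has order $5$, $4$, $4$, $8$. The last of these numbers comes from a long computer-assisted enumeration of index $4$ discs.

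The groups $\Gamma_C$ are non-abelian, and $\Gamma_I$ is perfect, so most of the irreducible branes supported on $L_C$ have rank greater than $1$. Local systems of higher rank were studied in monotone Floer theory by Damian \cite{Da} and Konstantinov \cite{Ko}, and the latter found one of rank $2$ on $L_\tri$ whose Floer cohomology is non-zero in characteristic $2$. We know of no corresponding results for the other three Lagrangians. The generation theorem of \cite{EL2} concerns free orbits, and does not apply to them.

In this paper we settle the question for all four Lagrangians, all irreducible local systems and all characteristics. In particular, the characteristics in which $L_C$ supports a brane with non-zero Floer cohomology turn out to be
\[
\tri:\ 2,\,5\qquad T:\ \text{all, including }0\qquad O:\ 2,\,11\qquad I:\ 2,\,17,\,29.
\]

\subsection{Outline of the paper}

Section~\ref{secPlat} fixes conventions and lists the facts about discs that we take from \cite{EL1,Sm1}. Let $r=2,3,4,5$ be the number of faces at a vertex of $C$, and write the eigenvalues of $g\in\SU(2)$ as $e^{\pm\pi i\theta(g)}$ with $\theta(g)\in[0,1]$. The boundaries of the index $2$ discs through a point form a conjugacy class $\mathcal V\subset\Gamma_C$, with one element for each vertex, lifting the rotation through $2\pi/r$ about it. On an irreducible local system $V$ over an algebraically closed field, the sum of this class acts by a scalar $\mo(V)$. We write $HF^*(L_C,V)$ for the self-Floer cohomology of the brane $(L_C,V)$.

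In Section~\ref{secPearl} we set up the pearl complex. For $V$ irreducible over $\C$, the cohomology $H^*(L_C;\End V)$ is $\C$ in degrees $0$ and $3$ and vanishes otherwise. The Floer cohomology is therefore governed by a single number $D(V)$, the differential from degree $3$ to degree $0$. We express it as a count of index $4$ discs through two points, corrected by a linking number.

Section~\ref{secDiscs} contains the main step. Instead of finding the discs through a particular pair of points, we average over all pairs. Homogeneity turns the average into the integral of an exact form over a one-dimensional space, and the only ends which contribute consist of pairs of index $2$ discs. The result is:

\begin{mthm}[Section \ref{sscFormula}]\label{thmFormula}
If $V$ is an irreducible complex representation of $\Gamma_C$ with character $\chi$ then, up to an overall sign fixed by orientation conventions,
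\[
D(V)=\frac{|\Gamma_C|}{8\chi(1)^2}\sum_{g,g'\in\mathcal V}\left(\frac{2}{r^2}-\theta(gg')^2\right)\chi(gg').
\]
\end{mthm}

For trivial $V$ this gives $5/4$, $4/3$, $2$ and $8$. Multiplying by the order of $H_1(L_C;\Z)$ recovers Smith's orders $5$, $4$, $4$, $8$, with no use of a computer. The first value agrees up to sign with an open Gromov--Witten invariant of $L_\tri$ found by Hollands--Kosloff--Sela--Shu--Solomon \cite{HKSSS} from the open WDVV equations.

Several ingredients have precedents. Correcting disc counts by linking numbers is Welschinger's idea \cite{We}; see also \cite{ST}. Averaged linking numbers go back to Arnold \cite{Ar}. The $2$-form that we integrate is the Marsden--Weinstein form on loops in a $3$-manifold \cite{MW}, and its square is computed as in Duistermaat--Heckman theory \cite{DH}.

In Section~\ref{secComp} we evaluate the formula, reduce modulo primes, and deal separately with the primes dividing $|\Gamma_C|$. We obtain:

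\begin{mthm}[Sections \ref{sscGood}--\ref{sscTwo}]\label{thmMain}
Let $k$ be an algebraically closed field of characteristic $p\geq0$ and $V$ an irreducible local system on $L_C$ over $k$. Then $HF^*(L_C,V)\neq0$ if and only if the rank and $\mo(V)$ appear in the following table, where $\zeta^4=\omega^3=1$.
\begin{center}
\begin{tabular}{cccccc}\toprule
$C$ & $p$ & rank & $\mo(V)$ & number of such $V$ & $HF^0\cong HF^1$\\ \midrule
$\tri$ & $2$ & $2$ & $0$ & $1$ & $k^2$\\
 & $5$ & $1$ & $3\zeta$ & $4$ & $k$\\ \midrule
$T$ & $2$ & $1$ & $0$ & $3$ & $k$\\
 & $5$ & $2$ & $2\omega$ & $3$ & $k$\\
 & any $p\neq2$ & $3$ & $0$ & $1$ & $k$\\ \midrule
$O$ & $2$ & $1$ & $0$ & $1$ & $k^2$\\
 & $11$ & $2$ & $\pm3\sqrt2$ & $2$ & $k$\\ \midrule
$I$ & $2$ & $1$ & $0$ & $1$ & $k$\\
 & $17$ & $4$ & $3$ & $1$ & $k$\\
 & $29$ & $2$ & $-1$ & $1$ & $k$\\ \bottomrule
\end{tabular}
\end{center}
In characteristics not listed for $C$, every local system of finite rank on which $\mo$ is scalar has zero self-Floer cohomology.
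\end{mthm}

Non-vanishing in the rank $1$ rows is essentially contained in \cite{EL1,Sm1}, and in the first row it is due to Konstantinov \cite{Ko}. To our knowledge the other five rows are new, as is the completeness of the list for $T$, $O$ and $I$. Combining the table with the usual generation criterion gives:

\begin{mthm}[Section \ref{sscGen}]\label{thmGen}
For $p\neq2$, each brane in Theorem \ref{thmMain} split-generates the summand of the monotone Fukaya category which contains it. In characteristic $5$, the four branes on $L_T$ split-generate the whole Fukaya category of the quadric. In particular, $L_T$ cannot be displaced from the monotone Oakley--Usher torus by a Hamiltonian isotopy.
\end{mthm}

We do not decide whether $L_O$ and $L_I$ split-generate in characteristic $2$.

\section{The Platonic Lagrangians}\label{secPlat}

\subsection{Conventions}

Fix $C$ and drop it from the notation. We identify $K=\SU(2)$ with the round sphere of unit quaternions, and its Lie algebra with the imaginary quaternions, which have orthonormal basis $e_1,e_2,e_3=e_1e_2$. Then $\re g=\cos\pi\theta(g)$. The group $\Gamma$ has order $12$, $24$, $48$ or $120$, and $L=K/\Gamma$ has volume $\nu=2\pi^2/|\Gamma|$.

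Let $X_j$ be the vector field on $L$ generated by left multiplication by $e_j$. The right-invariant form $A=\diff x\,x^{-1}=\sum A_je_j$ on $K$ descends to $L$, and $(A_j)$ is the coframe dual to $(X_j)$. We orient $L$ by $\vol=A_1\wedge A_2\wedge A_3$. The Maurer--Cartan equation reads
\begin{equation}\label{eqMC}
\diff A_j=2\,\iota_{X_j}\vol .
\end{equation}
We use the standard spin structure, defined by the frame $(X_j)$. Choosing another has the same effect as tensoring all local systems by a character $\Gamma\to\{\pm1\}$.

A representation $V$ of $\Gamma$ is identified with the local system $K\times_\Gamma V$. Its pullback to $K$ is trivial, and in this trivialisation the monodromy around the projection of a path from $x$ to $xg$ is the action of $g$. For a disc $u$ with boundary on $L$, we write $\pd u$ for the conjugacy class in $\Gamma$ of its boundary.

\subsection{Discs of low index}

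Discs are holomorphic for the integrable complex structure. A disc is \emph{axial} if, in some parametrisation, $u(e^{it}z)=e^{t\xi}u(z)$ for a fixed $\xi$ in the Lie algebra of $K$. We need the following from \cite{EL1} and \cite[Sections 2.1, 3.6, 4.2--4.4 and 4.7]{Sm1}.

\begin{prop}\label{propKnown}
The Lagrangian $L$ is monotone with minimal Maslov number $2$, and every disc on it is regular. Moreover:
\begin{enumerate}[label=(\roman*)]
\item\label{kn2} There is a set $\cA$ of imaginary quaternions of length $\pi/r$, forming the vertices of a copy of $C$, such that the index $2$ discs through $x\Gamma$ are in bijection with $\cA$ and have boundaries $t\mapsto xe^{ta}\Gamma$, $t\in[0,1]$, for $a\in\cA$. The moduli space of index $2$ discs with one boundary marked point is a connected covering space of $L$.
\item\label{knAx} The axial discs of index $4$ form two $K$-orbits. Their boundaries have the form $t\mapsto xe^{tb}\Gamma$, $t\in[0,1]$, with $|b|=2\pi/r$ or $|b|=\pi/3$.
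\item\label{knDeg} Every index $4$ disc is the restriction to the unit disc of a holomorphic map $\C\P^1\to X$ of degree at most $4$.
\end{enumerate}
\end{prop}

Thus $\mathcal V=\{e^a:a\in\cA\}$. Whenever $a,a'\in\cA$ we write $g=e^a$ and $g'=e^{a'}$. The index $2$ discs all count positively \cite[Theorem 3]{Sm2}, so the obstruction term $\mo(V)$ is the action on $V$ of the central element
\[
v=\sum_{g\in\mathcal V}g\in\Z[\Gamma].
\]
Finally, by \cite[Section 4.8]{Sm1} the characteristic polynomials of quantum multiplication by $c_1(X_C)$ are
\begin{equation}\label{eqPolys}
\begin{aligned}
P_\tri&=\lambda^4-256, & P_T&=\lambda(\lambda^3-108),\\
P_O&=\lambda^4-44\lambda^2-16, & P_I&=(\lambda+4)(\lambda^3-8\lambda^2-56\lambda-76).
\end{aligned}
\end{equation}

\subsection{Products of vertex rotations}

If $\psi$ is the angle between $a$ and $a'$ then
\[
\re(gg')=\cos^2(\pi/r)-\sin^2(\pi/r)\cos\psi .
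\]
Adjacent vertices have $\cos\psi=-1/2$, $-1/3$, $0$, $1/\sqrt5$ in the four cases. We deduce that
\begin{equation}\label{eqTheta}
\theta(gg')=
\begin{cases}
2/r & \text{if } a=a',\\
1/3 & \text{if $a$ and $a'$ are adjacent},\\
0 & \text{if } a=-a',\\
1/5 & \text{for the remaining $60$ ordered pairs when } C=I.
\end{cases}
\end{equation}
The group $\Gamma$ is transitive on the $6$, $12$, $24$ or $60$ ordered pairs of adjacent vertices. Their products therefore lie in one conjugacy class, consisting of $2$, $4$, $8$ or $20$ lifts of rotations about faces, and each element of the class occurs three times. Let $f\in\Z[\Gamma]$ be the sum of this class. In the last line of \eqref{eqTheta} the products lie in $\mathcal V$, and each element occurs five times.

\section{The pearl complex with local systems}\label{secPearl}

\subsection{Preliminaries}

Take a Morse--Smale pair on $L$ whose function has a unique maximum $m$ and a unique minimum $m'$. Let $V_0$ and $V_1$ be local systems of finite free modules over a commutative ring, on which $v$ acts by scalars $\lambda_0$ and $\lambda_1$. The pearl complex $C^*$ has a summand $\Hom(V_0,V_1)_c$ for each critical point $c$, placed in degree equal to its Morse index. Its differential is
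\[
\diff=\diff_0+\diff_1+\diff_2,
\]
where $\diff_j$ has degree $1-2j$ and counts upward pearly trajectories of total index $2j$. Each trajectory acts by parallel transport in $V_1$ along one of its sides and inverse parallel transport in $V_0$ along the other.

We use the following standard properties. See \cite{BC1,BC2} for the construction, and \cite[Section 2]{Ko} and \cite[Section 2]{Sm2} for local coefficients.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} We have $\diff^2=\pm(\lambda_1-\lambda_0)$. When $\lambda_0=\lambda_1$ the cohomology is the $\Z/2$-graded Floer cohomology of the two branes, which is a unital module over $HF^*(L,V_0)$. For $V_0=V_1$ the unit is represented by $m'\otimes\id$.
\item\label{P2} The filtration by Maslov index gives the Oh spectral sequence. It starts from $H^*(L;\Hom(V_0,V_1))$, is independent of the auxiliary data from that page on, and is multiplicative when $V_0=V_1$.
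\item\label{P3} The integrable complex structure may be used, after pulling back the Morse--Smale pair by a diffeomorphism arbitrarily close to the identity \cite[Appendix A]{Sm1}. This is a statement about moduli spaces, so it holds for all local systems.
\item\label{P4} The closed--open map $QH^*(X)\to HF^*(L,V)$ is a unital ring homomorphism sending $c_1(X)$ to $\mo(V)$ times the unit. Over a field, $HF^*(L,V)\neq0$ therefore implies $P_C(\mo(V))=0$. This is the Auroux--Kontsevich--Seidel criterion.
\end{enumerate}

Until the end of Section~\ref{secDiscs}, $V$ is an irreducible complex representation with character $\chi$, and $V_0=V_1=V$. In this part of the paper, $\pm$ denotes a sign determined by orientation conventions alone. It does not depend on $C$, on $V$, or on any chosen points.

Since $L$ is covered by $S^3$, the groups $H^1(L;\End V)$ and $H^2(L;\End V)$ vanish. The group $H^0$ is spanned by $\id$, and the trace identifies $H^3$ with $\C$.

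\begin{defn}\label{defD}
Given $S\in\End V_m$, choose $y\in C^1$ with $\diff_0y=-\diff_1(m\otimes S)$. The number $D(V)$ is defined by
\[
\diff(m\otimes S+y)=D(V)\tr(S)\;m'\otimes\id .
\]
\end{defn}

This is the differential $H^3\to H^0$ in the spectral sequence. By \ref{P2} it does not depend on the Morse function, and in particular not on the positions of $m$ and $m'$.

\subsection{Linking numbers}

For any point $m\in L$, let $Z_m\subset L$ be the union of the boundaries of the index $2$ discs through $m$. It is a connected graph. The monodromy around a loop is a parallel section of $\End V$ along that loop. Labelling each boundary by its own monodromy thus gives a $1$-cycle $z_m$ with coefficients in $\End V$.

If $Z_m$ and $Z_{m'}$ are disjoint, define $\lk_V(m,m')$ by intersecting $z_{m'}$ with a $2$-chain bounded by $z_m$, pairing the coefficients by $(S,S')\mapsto\tr(SS')$. This is well defined because $H_1$ and $H_2$ vanish with these coefficients.

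Let $M^{(2)}$ be the six-dimensional moduli space of index $4$ discs with two boundary marked points, and $\ev\colon M^{(2)}\to L\times L$ the evaluation map. Call $(m,m')$ \emph{good} if it is a regular value of $\ev$ and $Z_m\cap Z_{m'}=\emptyset$. For a good pair put
\[
n_V(m,m')=\sum_{u\in\ev^{-1}(m,m')}\operatorname{sign}(u)\,\chi(\pd u),
\]
where $\operatorname{sign}(u)$ is the local degree of $\ev$.

\begin{lem}\label{lemGood}
The good pairs form an open set of full measure. On this set the sum defining $n_V$ is finite, and $n_V$ and $\lk_V$ are locally constant.
\end{lem}

\begin{proof}
The condition $Z_m\cap Z_{m'}=\emptyset$ is open, and for fixed $m$ it fails only on a finite union of surfaces. It implies $m\neq m'$.

Suppose that a sequence in $M^{(2)}$ has a nodal Gromov limit evaluating to $(m,m')$, with $m\neq m'$. The non-constant disc components of the limit are then one or two discs of index $2$. The union of their boundaries is connected and contains $m$ and $m'$, so $Z_m$ meets $Z_{m'}$. Hence $\ev$ is proper over the set where $Z_m$ and $Z_{m'}$ are disjoint, and the lemma follows from Sard's theorem.
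\end{proof}

\begin{prop}\label{propLink}
For every good pair $(m,m')$ we have
\[
\chi(1)^2D(V)=\pm n_V(m,m')\pm\lk_V(m,m').
\]
\end{prop}

\begin{proof}
The graphs $Z_m$ and $Z_{m'}$ have disjoint handlebody neighbourhoods. The rest of $L$ is a connected cobordism, which can be built from $1$-handles followed by $2$-handles. So there is a Morse function $h$, with unique maximum $m$ and unique minimum $m'$, such that:
\begin{itemize}
\item $Z_m$ and the critical points of index at least $2$ lie in $\{h>0\}$;
\item $Z_{m'}$ and the critical points of index at most $1$ lie in $\{h<0\}$.
\end{itemize}
The perturbation in \ref{P3} preserves these conditions, and by Lemma~\ref{lemGood} it does not change $n_V$ or $\lk_V$.

Apply Definition~\ref{defD} with $S=\id$ and take the trace of the coefficient of $m'$. This gives
\[
\chi(1)^2D(V)=\tr\diff_2(m\otimes\id)+\tr\diff_1y .
\]
A trajectory from $m$ to $m'$ containing two index $2$ discs would include an upward flowline from $Z_m$ to $Z_{m'}$, and there is none. So $\diff_2(m\otimes\id)$ counts single index $4$ discs through $m$ and $m'$. Each is weighted by its monodromy, and the trace is $\pm n_V(m,m')$.

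The ascending manifolds form a cell decomposition of $L$. They identify $(C^*,\diff_0)$ with the cellular chain complex with coefficients in $\End V$, in such a way that $C^j$ consists of $(3-j)$-chains. The handlebody $U=\{h\geq0\}$ retracts onto the $1$-skeleton, and the descending manifolds of the index $2$ critical points cut $U$ in the discs dual to the edges. By definition, $\diff_1(m\otimes\id)$ records the intersections of $\pm z_m$ with these discs. It is therefore a cellular $1$-cycle homologous to $\pm z_m$ inside $U$.

It follows that the $2$-chain $y$, after adding a chain supported in $U$, has boundary $\pm z_m$. Again by definition, $\tr\diff_1y$ is the intersection number of $y$ with $\pm z_{m'}$. Since $Z_{m'}$ misses $U$, this equals $\pm\lk_V(m,m')$.
\end{proof}

\section{Index $4$ discs}\label{secDiscs}

The left-hand side in Proposition~\ref{propLink} does not depend on $(m,m')$. We may therefore replace the two terms on the right by their mean values over $L\times L$, which we denote by $\overline{n}_V$ and $\overline{\lk}_V$. We compute these in turn.

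\subsection{The mean linking number}

\begin{lem}\label{lemMeanLink}
The function $\lk_V$ is bounded, and
\[
\overline{\lk}_V=\pm\frac{|\Gamma|}{4\pi^2}\sum_{a,a'\in\cA}\ip{a}{a'}\,\chi(gg').
\]
\end{lem}

\begin{proof}
For $x\in K$ and $a\in\cA$, let $c(x,a)$ be the oriented great circle $t\mapsto xe^{ta}$. The lift of $z_{x\Gamma}$ to $K$ consists of the arcs $x\gamma e^{[0,1]a}$, for $\gamma\in\Gamma$ and $a\in\cA$, with coefficient the action of $g$. Since $g$ has order $2r$, these arcs join up in groups of $2r$ to form great circles. Lifting multiplies intersection numbers by $|\Gamma|$, so
\begin{equation}\label{eqLift}
\lk_V(x\Gamma,x'\Gamma)=\frac1{|\Gamma|}\sum_{a,a'\in\cA}\chi(gg')\sum_{\substack{\gamma\in\Gamma/\langle g\rangle\\ \gamma'\in\Gamma/\langle g'\rangle}}\lk\big(c(x\gamma,a),c(x'\gamma',a')\big).
\end{equation}

Put $n=a/|a|$ and $n'=a'/|a'|$. When $c(x,a)$ and $c(x',a')$ are disjoint, their linking number is $\pm1$ times the sign of
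\[
2\det(x,xn,x',x'n')=\ip{xnx^{-1}}{x'n'x'^{-1}}-\ip{n}{n'}.
\]
This identity is the splitting of $\Lambda^2\R^4$ into its self-dual and anti-self-dual parts. In particular $\lk_V$ is bounded.

For Haar-random $x$ and $x'$, the first term on the right is the inner product of two independent random unit vectors in $\R^3$. It is thus uniformly distributed on $[-1,1]$. The mean of the sign is therefore $-\ip{n}{n'}=-r^2\ip{a}{a'}/\pi^2$. The inner sum in \eqref{eqLift} has $(|\Gamma|/2r)^2$ terms, and the formula follows.
\end{proof}

\subsection{The mean disc count as an integral}

\begin{lem}\label{lemBound}
The number of points in $\ev^{-1}(m,m')$ is bounded, uniformly over all good pairs.
\end{lem}

\begin{proof}
For each $e\leq4$, the degree $e$ holomorphic maps $w\colon\C\P^1\to X$ which send the unit circle to $L$ form a semialgebraic set. The index of the restriction of $w$ to the unit disc is locally constant on this set. Let $\mathcal S$ be the disjoint union, over all $e\le4$, of the components on which the index is $4$.

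The map $\mathcal S\to L\times L$ given by $w\mapsto(w(-1),w(1))$ is semialgebraic. By Hardt's triviality theorem \cite[Section 9.3]{BCR}, its fibres have a bounded number of connected components. By Proposition~\ref{propKnown}\ref{knDeg}, the fibre over a good pair maps continuously onto the finite set $\ev^{-1}(m,m')$.
\end{proof}

By the area formula, $\ev^*(\vol\times\vol)$ is therefore absolutely integrable, and
\[
\nu^2\,\overline n_V=\int_{M^{(2)}}\chi(\pd u)\,\ev^*(\vol\times\vol).
\]
Let $M$ be the moduli space of unmarked index $4$ discs. It is an oriented $4$-orbifold, and integrals over it carry the usual orbifold weights. Define a $2$-form $\tau$ and a function $\Phi=\sum\Phi_je_j$ on $M$ by integrating around boundaries:
\[
\tau_u(w,w')=\oint\vol(w,w',\pd_tu)\,\diff t,\qquad\Phi(u)=\oint u^*A .
\]
Here $t$ is the boundary coordinate, and the tangent vectors $w$ and $w'$ are viewed as vector fields along the boundary of $u$. The fibre of $M^{(2)}\to M$ is a product of two boundary circles with the diagonal removed. Fubini's theorem shows that $\tau\wedge\tau$ is absolutely integrable and that
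\begin{equation}\label{eqFubini}
\nu^2\,\overline n_V=\pm\int_M\chi(\pd u)\,\tau\wedge\tau .
\end{equation}

We also write $X_j$ for the vector fields generating the $K$-action on $M$.

\begin{lem}\label{lemDH}
For every tangent vector $w$ to $M$ we have
\[
(\tau\wedge\tau)(X_1,X_2,X_3,w)=\tfrac12\,\diff|\Phi|^2(w).
\]
\end{lem}

\begin{proof}
The definitions give $\tau(X_2,X_3)=\oint u^*A_1=\Phi_1$, and similarly for cyclic permutations of the indices. By \eqref{eqMC},
\[
\diff\Phi_j(w)=\oint\diff A_j(w,\pd_tu)\,\diff t=2\tau(X_j,w).
\]
The left-hand side in the statement is thus $2\sum_j\Phi_j\,\tau(X_j,w)=\sum_j\Phi_j\,\diff\Phi_j(w)$.
\end{proof}

\subsection{The ends of the moduli space}

The class $\pd u$ is locally constant on $M$, so in Lemma~\ref{lemDH} we may replace $|\Phi|^2$ by the $K$-invariant function
\[
F(u)=|\Phi(u)|^2-\pi^2\theta(\pd u)^2 .
\]
The advantage is that
\begin{equation}\label{eqFzero}
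F(u)=0\quad\text{if the boundary of $u$ is } t\mapsto xe^{tb}\Gamma,\ t\in[0,1],\text{ with }|b|\leq\pi .
\end{equation}
Indeed, in this case $\Phi(u)=xbx^{-1}$ and $\pi\theta(e^b)=|b|$.

The function $F$ extends continuously to the Gromov compactification of $M$. To see this, extend $A$ to a smooth $1$-form on $X$. Then $\Phi(u)=\int u^*\diff A$, which is continuous under Gromov convergence and receives no contribution from spheres. The class $\pd u$ is also preserved in the limit.

\begin{prop}\label{propMeanCount}
We have
\[
\overline n_V=\pm\frac{|\Gamma|}{8\pi^2}\sum_{a,a'\in\cA}\big(|a+a'|^2-\pi^2\theta(gg')^2\big)\chi(gg').
\]
\end{prop}

\begin{proof}
\emph{Reduction to one dimension.} The group $K\times\PSL(2,\R)$ acts properly on the $7$-manifold of parametrised index $4$ discs. If the stabiliser of $u$ is infinite then it contains a circle. This circle projects non-trivially to $\PSL(2,\R)$, since $K$ acts on $L$ with finite stabilisers, and hence $u$ is axial. By Proposition~\ref{propKnown}\ref{knAx}, the open set $M^\circ\subset M$ of non-axial discs has full measure.

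At a non-axial disc the stabiliser $S$ is finite and the slice is one-dimensional. The group $S$ preserves the orientations of both the moduli space and the orbit, so it acts trivially on the slice. Consequently $Q=M^\circ/K$ is an oriented $1$-manifold, and the orbit volume $2\pi^2/|S|$ is constant on each component $J$ of $Q$. Call this volume $\nu_J$, and let $\chi_J$ be the value of $\chi(\pd u)$ on $J$. Lemma~\ref{lemDH} gives
\begin{equation}\label{eqSum}
\int_M\chi(\pd u)\,\tau\wedge\tau=\pm\frac12\sum_J\nu_J\,\chi_J\int_J\diff F .
\end{equation}
The sum and the integrals converge absolutely. Circle components contribute nothing, and $F$ has a limit at each end of each interval component. It remains to find these limits.

\emph{Ends made of two different index $2$ discs.} Let $\cN$ be the space of nodal discs formed by joining, at a point $x\Gamma$, the index $2$ discs labelled by two distinct elements $a,a'\in\cA$. It is a covering space of $L$, whose fibre is the set of unordered pairs $\{a,a'\}$. Its components are $K$-orbits, and its points have no automorphisms. At such a point $\Phi=x(a+a')x^{-1}$ and the boundary class is that of $gg'$, so
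\[
F=|a+a'|^2-\pi^2\theta(gg')^2 .
\]

All discs are regular, and the evaluation map from once-marked index $2$ discs is a submersion. The gluing theorem \cite[Section 7.1]{FOOO} therefore makes $\cN$ a collared boundary of $M$. The complex structure and metric are $K$-invariant, so the gluing can be done equivariantly. Each component of $\cN$ thus gives exactly one end of $Q$, for which $\nu_J$ is the volume of that component.

By \cite[Section 8.3]{FOOO}, the boundary orientation of $\cN$ is $\pm$ its orientation as a fibre product, over $L$, of two spaces of once-marked index $2$ discs. All index $2$ discs count with the same sign, so the fibre product orientation is the one pulled back from $L$. These ends therefore all contribute to \eqref{eqSum} with the same sign, and their total contribution is
\begin{equation}\label{eqEnds}
\pm\frac12\cdot\frac\nu2\sum_{a\neq a'}\big(|a+a'|^2-\pi^2\theta(gg')^2\big)\chi(gg'),
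\end{equation}
where the sum is over ordered pairs.

\emph{The other ends.} Take a sequence of discs tending to any other end of a component of $Q$, and pass to a Gromov convergent subsequence. The limit lies in neither $M^\circ$ nor $\cN$. By monotonicity it is one of the following:
\begin{enumerate}[label=(\alph*)]
\item an axial disc of index $4$;
\item two index $2$ discs joined at a point, with $a=a'$;
\item a configuration containing a sphere, in which at most one disc is non-constant, and this disc has index $2$.
\end{enumerate}
By Proposition~\ref{propKnown}, in each case the boundary is $t\mapsto xe^{tb}\Gamma$ with $|b|$ equal to $0$, $\pi/r$, $2\pi/r$ or $\pi/3$. All of these are at most $\pi$, so by \eqref{eqFzero} the limit of $F$ is zero.

Hence \eqref{eqSum} is equal to \eqref{eqEnds}. We may add the terms with $a=a'$, since they vanish by \eqref{eqTheta}. Now use \eqref{eqFubini} and $\nu=2\pi^2/|\Gamma|$.
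\end{proof}

\subsection{The formula}\label{sscFormula}

\begin{proof}[Proof of Theorem \ref{thmFormula}]
By Proposition~\ref{propLink}, Lemma~\ref{lemMeanLink} and Proposition~\ref{propMeanCount}, there are signs $\sigma$ and $\sigma'$, independent of $C$ and $V$, such that
\begin{equation}\label{eqSigns}
\chi(1)^2D(V)=\frac{|\Gamma|}{8\pi^2}\sum_{a,a'\in\cA}\Big(\sigma\big(|a+a'|^2-\pi^2\theta(gg')^2\big)+2\sigma'\ip{a}{a'}\Big)\chi(gg').
\end{equation}
We determine the relative sign by a rationality argument.

Fix one good pair. Proposition~\ref{propLink} and \eqref{eqLift} express $\chi(1)^2D(V)$ as a linear combination of the values of $\chi$ on conjugacy classes. The coefficients are rational and independent of $V$. The character table is an invertible matrix, so the total coefficient of each conjugacy class in \eqref{eqSigns} must be rational.

Take $C=I$ and the class with $\theta=1/3$. By \eqref{eqTheta} it arises precisely from the $60$ adjacent pairs, for which $\ip{a}{a'}=\pi^2/(25\sqrt5)$. Its coefficient is
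\[
900\left(\sigma\Big(\frac2{25}-\frac19\Big)+\frac{2(\sigma+\sigma')}{25\sqrt5}\right),
\]
which forces $\sigma'=-\sigma$. For every $C$ the inner products in \eqref{eqSigns} then cancel, leaving $|a|^2+|a'|^2=2\pi^2/r^2$. This is the stated formula.
\end{proof}

For the trivial local system over $\Z$, the pearl differential $C^1\oplus C^3\to C^2\oplus C^0$ is a square matrix. Its block $\diff_0\colon C^1\to C^2$ has determinant of absolute value $|H_1(L;\Z)|=4,3,2,1$, and the Schur complement of this block is $D(V)$. The integral Floer cohomology therefore has order $|H_1(L;\Z)|\cdot|D(V)|=5,4,4,8$, as in \cite{EL1,Sm1}.

\section{Computation of Floer cohomology}\label{secComp}

\subsection{The values of $D$}

We normalise the overall sign of $D$ as in Theorem~\ref{thmFormula}. On an irreducible complex representation $V$, the central elements $v$ and $f$ act by scalars, which we denote by the same letters.

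Write each coefficient $2/r^2-\theta^2$ in Theorem~\ref{thmFormula} as $-2/r^2+(4/r^2-\theta^2)$. The first part sums to a multiple of $v^2$, and the second part can be read off from \eqref{eqTheta}. We get
\begin{equation}\label{eqD}
D(V)=\frac{|\Gamma|}{4r^2\chi(1)}\left(-v^2+\Big(6-\frac{r^2}6\Big)f+\kappa\right),
\end{equation}
where $\kappa$ is $0$, $0$, $12$ and $24+15v/2$ for $\tri$, $T$, $O$ and $I$ respectively.

The eigenvalue of a class sum is the size of the class times $\chi/\chi(1)$. The character tables of the four groups thus give Table~\ref{tabD}. In it $\zeta$ runs over the fourth roots of unity, $\omega$ over the cube roots of unity, and $\phi$ over the roots of $\phi^2=\phi+1$. Each irreducible representation appears exactly once.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}\toprule
$C$ & rank & $v$ & $f$ & $D$\\ \midrule
$\tri$ & $1$ & $3\zeta$ & $2\zeta^2$ & $5\zeta^2/4$\\
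 & $2$ & $0$ & $\pm1$ & $\pm2$\\ \midrule
$T$ & $1$ & $4\omega$ & $4\omega^2$ & $4\omega^2/3$\\
 & $2$ & $2\omega$ & $2\omega^2$ & $5\omega^2/3$\\
 & $3$ & $0$ & $0$ & $0$\\ \midrule
$O$ & $1$ & $\pm6$ & $8$ & $2$\\
 & $2$ & $0$ & $-4$ & $-1/2$\\
 & $2$ & $\pm3\sqrt2$ & $4$ & $11/4$\\
 & $3$ & $\pm2$ & $0$ & $2$\\
 & $4$ & $0$ & $-2$ & $1$\\ \midrule
$I$ & $1$ & $12$ & $20$ & $8$\\
 & $2$ & $6\phi$ & $10$ & $(27\phi+19)/5$\\
 & $3$ & $4\phi$ & $0$ & $4(7\phi+4)/5$\\
 & $4$ & $-3$ & $5$ & $1/2$\\
 & $4$ & $3$ & $-5$ & $17/2$\\
 & $5$ & $0$ & $-4$ & $4$\\
 & $6$ & $-2$ & $0$ & $1$\\ \bottomrule
\end{tabular}
\medskip
\caption{The index $4$ differential on the irreducible complex local systems.}\label{tabD}
\end{table}

We record that $27\phi+19$ has norm $145=5\cdot29$ and that $7\phi+4$ has norm $-5$.

\subsection{Reduction modulo $p$}

Let $k$ be algebraically closed of characteristic $p>0$. Let $R$ be a complete discrete valuation ring of characteristic $0$, with residue field $k$ and uniformiser $\varpi$. Suppose that $\widetilde V$ is a $\Gamma$-invariant $R$-lattice in an absolutely irreducible representation over the fraction field, and put $V=\widetilde V/\varpi\widetilde V$. The pearl complex of $V$ is the reduction of that of $\widetilde V$.

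Every representation of $\Gamma$ in characteristic $0$ can be defined over a number field after extending scalars. So Definition~\ref{defD} and Table~\ref{tabD} apply over the fraction field of $R$, giving an element $D=D(\widetilde V)$.

\begin{lem}\label{lemReduce}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{red1} If $D\in\varpi R$ then $HF^*(L,V)\neq0$.
\item\label{red2} Suppose that $V$ is irreducible and $H^1(L;\End V)=0$. Then $D\in R$ and $HF^0(L,\widetilde V)\cong R/(D)$. If $D$ is a unit then $HF^*(L,V)=0$. Otherwise $HF^0(L,V)\cong HF^1(L,V)\cong k$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{red1} If the complex over $k$ is acyclic then, by Nakayama's lemma, so is the complex over $R$. The unit is then $\diff(m\otimes S+y)$ for some $S\in\End\widetilde V_m$ and some $y\in C^1$. Definition~\ref{defD} gives $D\tr(S)=1$, which is impossible for $D\in\varpi R$.

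\ref{red2} By Schur's lemma and Poincar\'e duality, $H^*(L;\End V)$ is $k$, $0$, $0$, $k$ in degrees $0$ to $3$. The Morse complex over $R$ is thus homotopy equivalent to a free complex of ranks $1,0,0,1$. So $H^*(L;\End\widetilde V)$ is $R$, $0$, $0$, $R$, with generators $\id$ and $m\otimes S$, where $\tr S=1$. The spectral sequence over $R$ has only one possible differential. Passing to the fraction field shows that it is multiplication by $D$, and the differential over $k$ is its reduction.
\end{proof}

\subsection{Characteristics not dividing $|\Gamma|$}\label{sscGood}

We now prove Theorem~\ref{thmMain}. In characteristic $0$ the Floer cohomology is non-zero exactly when $D=0$. By Table~\ref{tabD}, this happens only for the rank $3$ system on $L_T$.

If $p>0$ does not divide $|\Gamma|$, then for large enough $R$ reduction gives a bijection between the irreducible representations in characteristics $0$ and $p$, and $H^1(L;\End V)$ always vanishes. By Lemma~\ref{lemReduce}\ref{red2} we need only find the entries $D$ which vanish in $k$. They are:
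\begin{itemize}
\item for $\tri$, those of rank $1$ when $p=5$;
\item for $T$, the entry of rank $3$ for every $p$, and those of rank $2$ when $p=5$;
\item for $O$, those of rank $2$ with $v=\pm3\sqrt2$ when $p=11$;
\item for $I$, the entry of rank $4$ with $v=3$ when $p=17$, and the entry of rank $2$ with $\phi=-5$ when $p=29$.
\end{itemize}
In the last case $v=6\phi=-1$. This agrees with the table in Theorem~\ref{thmMain}.

The polynomials \eqref{eqPolys} played no part in the computation of $D$, so \ref{P4} provides an independent check on the exceptional primes. We have
\[
P_T(2\omega)=-200\,\omega,\quad P_O(\pm3\sqrt2)=-4\cdot11^2,\quad P_I(3)=-7\cdot17^2,\quad P_I(-1)=-3\cdot29 .
\]

\subsection{Odd characteristics dividing $|\Gamma|$}\label{sscOdd}

Every irreducible representation over $k$ is a composition factor of the reduction of one in characteristic $0$. Its value of $\mo$ is therefore the reduction of an entry in the $v$ column of Table~\ref{tabD}. We apply \ref{P4} to these values.

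Take $p=3$. For $\tri$ the only value is $0$, and $P_\tri(0)\neq0$. For $O$ the values are $0$ and $\pm1$, at which $P_O$ equals $-16$ and $-59$, and neither vanishes. For $I$ the values are $0$, $1$ and the two values of $\phi$, which lie in $\mathbb F_9\setminus\mathbb F_3$. Here
\[
P_I=(\lambda+1)(\lambda^3+\lambda^2+\lambda+2),
\]
and the cubic is irreducible over $\mathbb F_3$, so the only root of $P_I$ in $\mathbb F_9$ is $-1$. In these three cases all Floer cohomology vanishes.

For $T$ and $p=3$ we have $P_T=\lambda^4$. The entries $4\omega$ and $2\omega$ are non-zero in $k$, so only the rank $3$ representation remains. Its rank is the order of a Sylow $3$-subgroup, so its reduction is irreducible and projective. Then $H^1(L;\End V)=H^1(\Gamma;\End V)=0$, and Lemma~\ref{lemReduce}\ref{red2} with $D=0$ gives $HF^0\cong HF^1\cong k$.

Finally take $p=5$ and $C=I$. Both values of $\phi$ reduce to $3$, so $\mo\in\{0,2,3\}$. At these points $P_I$ takes the values $1$, $3$ and $2$, so the Floer cohomology vanishes.

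\subsection{Characteristic $2$}\label{sscTwo}

A normal $2$-subgroup acts trivially on each irreducible representation. These representations therefore factor through $S_3$, $\Z/3$, $S_3$ and $A_5$ in the four cases. Their ranks are
\[
\tri:\ 1,2\qquad T:\ 1,1,1\qquad O:\ 1,2\qquad I:\ 1,2,2,4,
\]
and each is the reduction of a representation in Table~\ref{tabD}. All four polynomials $P_C$ reduce to $\lambda^4$.

\subsubsection*{Triangle}
The trivial system has $\mo=1$, so its Floer cohomology vanishes by \ref{P4}. The rank $2$ system $V$ has a lift with $D=\pm2$, so its Floer cohomology is non-zero by Lemma~\ref{lemReduce}\ref{red1}.

To find its dimension, note that $V$, and hence $\End V$, is projective over $k[S_3]$. The $S_3$-covering $\R\P^3\to L$ then gives a ring isomorphism $H^*(L;\End V)\cong H^*(\R\P^3;k)$. This ring is generated in degree $1$. A differential in the spectral sequence can send the generator only to a multiple of the unit, and the unit survives. By multiplicativity the spectral sequence degenerates, so $HF^0\cong HF^1\cong k^2$.

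\subsubsection*{Tetrahedron}
For each rank $1$ system we have $H^1(L;\End V)=\Hom(\Z/3,k)=0$, and there is a lift with $D=4\omega^2/3$. Lemma~\ref{lemReduce}\ref{red2} gives $HF^0\cong HF^1\cong k$.

\subsubsection*{Octahedron}
The trivial system has $D=2$, so its Floer cohomology is non-zero. It is $k^2$ in each degree by \cite[Theorem 2]{Sm1}.

For the rank $2$ system $V$ we compare two different lifts. Let $R=W(k)[\sqrt2]$, where $W(k)$ is the ring of Witt vectors, so that $\varpi=\sqrt2$. The rank $2$ representations with $v=0$ and $v=3\sqrt2$ are both defined over $\Q(\sqrt2,\sqrt{-3})$, and hence have lattices $\widetilde V_0$ and $\widetilde V_1$ over $R$. On each of them an element of order $3$ acts with eigenvalues the two primitive cube roots of unity. Both lattices therefore reduce to $V$.

By \ref{P1}, the pearl complex of $(\widetilde V_0,\widetilde V_1)$ is a free $R$-module with $\diff^2=\pm3\varpi$, and its reduction is the pearl complex of $V$. If $\diff x=\varpi y$ then applying $\diff$ again gives $\pm3x=\diff y$. Since $3$ is a unit, every cocycle modulo $\varpi$ is exact. Thus $HF^*(L,V)=0$.

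\subsubsection*{Icosahedron}
The trivial system has $H^1(L;k)=0$ and $D=8$, so $HF^0\cong HF^1\cong k$. The rank $4$ system has $\mo=1$, so is excluded by \ref{P4}. The two rank $2$ systems have lifts with $D=(27\phi+19)/5$. This has norm $29/5$, so it is a unit. By Lemma~\ref{lemReduce}\ref{red2} their Floer cohomology vanishes, once we have proved:

\begin{lem}
If $V$ is an irreducible rank $2$ representation of $\Gamma_I$ in characteristic $2$, then $H^1(L;\End V)=0$.
\end{lem}

\begin{proof}
We must show that every deformation $\rho$ of $V$ over $k[\varepsilon]/(\varepsilon^2)$ is trivial. Use the presentation $\Gamma_I=\langle s,t\mid s^3=t^5=(st)^2\rangle$, in which the common value $z$ of the three words is central. Since $\Gamma_I$ is perfect, $\det\rho=1$. By Burnside's theorem and Nakayama's lemma, the image of $\rho$ spans the matrix algebra. Hence $\rho(z)$ is a scalar $c$.

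Put $W=\rho(st)$. It is not scalar modulo $\varepsilon$, since otherwise $s$ and $t$ would commute on $V$. The Cayley--Hamilton identity gives $c=W^2=\tr(W)W-1$, so $\tr W=0$ and $c=1$. Then $\rho(s)$ and $\rho(t)$ have odd order, so their traces have no $\varepsilon$ term.

The traces of $\rho(s)$, $\rho(t)$ and $\rho(st)$ thus agree with those for the trivial deformation. By Cayley--Hamilton and its polarisation, the span of $1,\rho(s),\rho(t),\rho(st)$ is closed under multiplication, with structure constants depending only on these three traces. The four elements therefore form a basis of the matrix algebra, and $\rho$ differs from the trivial deformation by an algebra automorphism which is the identity modulo $\varepsilon$. Such an automorphism is inner.
\end{proof}

This completes the classification for irreducible $V$. For the last sentence of Theorem~\ref{thmMain}, let $V$ be any local system of finite rank on which $v$ acts by a scalar, and let $V_i$ be its composition factors. The pearl complex of $V$ has a finite filtration whose quotients are the pearl complexes of the pairs $(V_i,V_j)$. In an unlisted characteristic all $HF^*(L,V_i)$ vanish, so these quotients are acyclic by the module structure in \ref{P1}. Hence $HF^*(L,V)=0$, and Theorem~\ref{thmMain} is proved. \qed

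\subsection{Generation}\label{sscGen}

The ring $QH^*(X;k)$ is a product of local rings, and the split-closed monotone Fukaya category decomposes accordingly \cite[Section 4]{EL2}. We use the following consequence of Abouzaid's criterion \cite{Ab}: \emph{if a local factor is the field $k$, then every non-zero object in the corresponding summand split-generates that summand.} See \cite[Corollary 2.18]{Sh}, and \cite[Section 1.3]{EL2} for this formulation. The extension to local systems of finite rank is given in \cite{Ko}. That account is written in characteristic $2$, but local systems do not affect the orientations of moduli spaces, so the signs are those of \cite{Sh}.

\begin{proof}[Proof of Theorem \ref{thmGen}]
Each brane in question has $HF^0=k$. The closed--open map is thus a homomorphism $QH^*(X;k)\to k$, which singles out one local factor. We must check that this factor is $k$.

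For all the branes except the one of rank $3$, the scalar $\mo$ is a simple root of $P_C$, which suffices. Indeed:
\begin{itemize}
\item $P_\tri'(3\zeta)=108\zeta^3$ and $P_T'(2\omega)=-76$ are non-zero in characteristic $5$;
\item $P_O'(\pm3\sqrt2)=\mp48\sqrt2$ is non-zero in characteristic $11$;
\item $P_I'(3)=-828$ is non-zero in characteristic $17$;
\item $P_I'(-1)=-140$ is non-zero in characteristic $29$.
\end{itemize}

For the rank $3$ brane, recall from \cite[Section 3.4]{Sm1} that $QH^*(X_T;\Z)=\Z[E]/(E^4-2E)$, with $c_1=3E^2$. In characteristic $0$, \ref{P4} shows that the closed--open map kills $c_1$, and hence $E$. In characteristic $p>2$ we have $HF^0(L,\widetilde V)=R$ by Lemma~\ref{lemReduce}\ref{red2}. The same argument shows that $E$ maps to $0$ over $R$, and hence over $k$. Since $p\neq2$, the local factor at $E=0$ is $k$.

In characteristic $5$, the four roots $0$ and $2\omega$ of $P_T$ are exactly the values of $\mo$ on the four branes on $L_T$. These branes therefore split-generate every summand. Consequently $L_T$ cannot be displaced from any monotone Lagrangian which supports a brane with non-zero Floer cohomology in characteristic $5$.

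By Brendel--Piccirilli \cite[Theorem B]{BP}, the monotone Oakley--Usher torus in the quadric has disc potential
\[
x_1+x_2+\frac{x_3}{x_1}+\frac{x_3}{x_2}+\frac1{x_3}.
\]
Over $\mathbb F_5$ this has a critical point at $(2,2,4)$. The corresponding rank $1$ local system has non-zero Floer cohomology \cite[Proposition 3.3.1]{BC2}, and the last assertion follows.
\end{proof}

\end{document}
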